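\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Error terms in volume growth for infinite graphs and translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V(x,R)$ be the volume of a ball of radius $R$, centred at a lift of $x$, in the universal cover of a compact manifold. Its exponential growth rate $h$ is Manning's volume entropy \cite{manning}, and in negative curvature Margulis \cite{margulis} proved that $e^{-hR}V(x,R)$ has a positive limit. Colognese and Pollicott obtained the corresponding statement for paths in infinite graphs \cite[Theorem 2.4]{CP1} and for translation surfaces \cite[Theorem 6.11]{CP1}: if $X$ is a translation surface of genus at least two and $x$ is a singularity, then
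$$V(x,R)\sim C_Xe^{hR}$$
for some $C_X=C_X(x)>0$. The subject of this paper is the speed of convergence.

\begin{definition}
The error at scale $R$ is
$$\mathcal E(R)=\sup_{R\le u\le 3R}\big|e^{-hu}V(x,u)-C_X\big|.$$
\end{definition}

Our main result gives the exact order of $\log\mathcal E(R)$ for a typical surface.

\begin{thm}\label{typical}
For almost every $X$ in each stratum, with respect to the Masur--Veech measure, there exist $0<a<b$ such that for all large $R$,
$$\exp\big(-b(\log R)^3\big)\le\mathcal E(R)\le\exp\big(-a(\log R)^3\big).$$
\end{thm}

With no assumption on the surface, the error still decays faster than every power of $R$. However, the upper bound in Theorem \ref{typical} does have exceptions.

\begin{thm}\label{every}
For every translation surface $X$ of genus at least two there exist $0<a<b$ such that for all large $R$,
$$\exp\big(-b(\log R)^3\big)\le\mathcal E(R)\le R^{-a(\log\log R)^{1/3}}.$$
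If $X$ is square-tiled then $\mathcal E(R)\ge\exp\big(-b(\log R)^3/\sqrt{\log\log R}\,\big)$.
\end{thm}

Both theorems also hold for the number of geodesic arcs joining two given singularities. For infinite graphs we give upper and lower bounds on the error under the same hypotheses as in \cite{CP1} (Theorem \ref{graph}).

The question of error terms is raised in \cite[\S7]{CP2}, where it is observed that the count of closed geodesics cannot have an exponentially small relative error. The obstruction is almost periodicity, as in Ruelle's example \cite{ruelle}, and our lower bounds make it quantitative. Later work on saddle connection paths includes the limit laws in \cite{CaP,cantrell}. Rates under Diophantine assumptions on the periods are known for hyperbolic flows \cite{dolgopyat,PS} and metric graphs \cite{BPP}. We know of no earlier rate valid for all translation surfaces, and of no earlier sharp rate for any of them.

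Sections 2--6 reduce the problem to a question about simultaneous approximation of the lengths of saddle connections. Section 7 treats an arbitrary surface, by an argument in the spirit of Pisot's work on powers close to integers \cite{pisot}. Sections 8 and 9 treat a typical surface. This is a problem of Diophantine approximation on a manifold, as in Kleinbock and Margulis \cite{KM}, except that the ambient dimension grows with the accuracy. We use a version of the determinant method (cf.\ \cite{BP}), controlled by potential theory, and a counting theorem of Magee and R\"uhr \cite{MR}.

Throughout, $\|\cdot\|$ applied to a real number is its distance to $\Z$, and $c,C$ are positive constants which may change from line to line.

\section{Infinite graphs}

We use a setting which covers both graphs and surfaces. Let $\mathcal S$ be a countably infinite set of \emph{edges}, with lengths $\ell(s)>0$, and let $M_0$ be a $0$--$1$ matrix indexed by $\mathcal S$. A \emph{path} is a non-empty string $p=s_1\dots s_n$ with all $M_0(s_j,s_{j+1})=1$, and its length is $\ell(p)=\sum_j\ell(s_j)$. It is \emph{closed} if also $M_0(s_n,s_1)=1$.

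\medskip\noindent{\bf Graph Hypotheses.}
\begin{enumerate}
\item[(H1)] $\sum_{s}e^{-\sigma\ell(s)}$ converges for each $\sigma>0$.
\item[(H2)] There is a finite set $\mathcal U$ of paths such that, given $s,s'\in\mathcal S$, the string $sus'$ is a path for some $u\in\mathcal U$.
\item[(H3)] The lengths of closed paths generate a dense subgroup of $\R$.
\end{enumerate}
For a graph with finitely many vertices these are equivalent to the hypotheses of \cite{CP1}. Let $h$ be the abscissa of convergence of $\sum_pe^{-\sigma\ell(p)}$. It is finite by comparison with a geometric series, and positive because two different loops through an edge can be concatenated freely.

Fix bounded functions $\alpha,\beta\ge0$ on $\mathcal S$, neither identically zero, and put
$$N(R)=\sum_{\substack{p=s_1\dots s_n\\ \ell(p)\le R}}\alpha(s_1)\beta(s_n),\qquad N_2(R)=\int_0^R(R-u)N(u)\,du.$$
For example, $N(R)$ may be the number of paths leaving a given vertex.

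\begin{definition}
A real number $t\ge1$ is \emph{$L$-resonant} if $\|t\ell(s)\|\le e^{-L}$ for every edge $s$ with $\ell(s)\le L$. Let $\T(L)$ be the least $L$-resonant number. Define $\T_c(L)$ in the same way, using closed paths instead of edges.
\end{definition}

Both functions are non-decreasing, and $\T_c(L)\to\infty$ by (H3). Let $n(L)$ be the number of distinct edge lengths not exceeding $L$. A path of length at most $L$ has $O(L)$ edges. From this and Dirichlet's theorem we get, for large $L$,
\begin{equation}\label{dirichlet}
\T_c(L)\le\T(2L),\qquad \log\T(L)\le 2L\,n(L).
\end{equation}
By (H1) we have $n(L)=e^{o(L)}$, so for each fixed $b>0$,
\begin{equation}\label{subexp}
\T(b\log R)+\T_c(b\log R)\le\exp(R^{o(1)}).
\end{equation}

\begin{thm}\label{graph}
Assume (H1)--(H3). There exist $C_N>0$ and $0<a<b$ such that for all large $R$,
\begin{enumerate}
\item[(i)] $|e^{-hR}N(R)-C_N|\le b\,\T_c(a\log R)^{-1/2}$, and
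\item[(ii)] $\sup_{R\le u\le3R}|e^{-hu}N(u)-C_N|\ge a\,\T(b\log R)^{-3}$.
\end{enumerate}
The same estimates hold for $N_2$, with $C_N/h^2$ in place of $C_N$.
\end{thm}

\section{Countable matrices}

As in \cite{CP1}, let $M_\sigma(s,s')=M_0(s,s')e^{-\sigma\ell(s')}$. By (H1), for $\sigma>0$ this is a compact operator on $\ell^\infty$, depending continuously on $\sigma$ in norm. Fix an edge $o$. A \emph{loop} is a closed path which begins with $o$ and contains $o$ only once. Let $F(z)=\sum e^{-z\ell(p)}$, summed over all loops $p$.

\begin{lemma}\label{gap}
We have $F(h)=1$. For some $0<\epsilon<\frac12\min(h,1)$, the sum of $e^{-(h-2\epsilon)\ell(p)}$ over the paths avoiding $o$ is finite.
\end{lemma}

\begin{proof}
The sum of $e^{-\sigma\ell(p)}$ over paths with $n$ edges lies between $\|M_\sigma^n\|$ and $C_\sigma\|M_\sigma^{n-1}\|$. So the sum over all paths converges exactly when $M_\sigma$ has spectral radius less than $1$. The spectral radius is continuous on compact operators, and therefore equals $1$ at $\sigma=h$. The Krein--Rutman theorem gives a non-zero $w\ge0$ in $\ell^\infty$ with $M_hw=w$, and $\inf w>0$ by (H2).

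Consider the Markov chain with transition probabilities $M_h(s,s')w(s')/w(s)$. By (H2), from any state it visits $o$ within a bounded number of steps with probability at least $c$. Hence the probability of returning to $o$, which is $F(h)$, equals $1$. Moreover, if $M'_\sigma$ is $M_\sigma$ with column $o$ replaced by zeros, then some power of $M_h'$ has norm less than $1$. This remains true for $M'_{h-2\epsilon}$ when $\epsilon$ is small.
\end{proof}

\section{Complex functions}

Let $\eta(z)=\int_0^\infty e^{-zR}\,dN(R)$. Cutting a path just before each occurrence of $o$ gives
\begin{equation}\label{renewal}
\eta(z)=A(z)+\frac{P(z)Q(z)}{1-F(z)}\qquad(\Re z>h).
\end{equation}
Here $A$ counts the paths avoiding $o$, $P$ counts the (possibly empty) parts before the first $o$, and $Q$ counts the parts from the last $o$ onwards, with the weights $\alpha,\beta$ included. By Lemma \ref{gap}, $A,P,Q,F$ are Dirichlet series with non-negative coefficients which converge at $h-2\epsilon$. So they and their derivatives are bounded on $\Re z\ge h-\epsilon$. Since $P(h),Q(h)>0$ and $F'(h)<0$, the function $\eta$ has a simple pole at $h$ with positive residue. We denote this residue by $hC_N$.

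\begin{prop}\label{zerofree}
Let $K=2h+6$. For large $L$ we have $|1-F(z)|\ge e^{-KL}$ whenever $h-e^{-KL}\le\Re z\le h$ and $2\pi\le|\Im z|\le\T_c(L)$. The only zero of $1-F$ in $\Re z\ge h$ is $h$.
\end{prop}

\begin{proof}
Let $t=\Im z$. There is a closed path $p$ with $\ell(p)\le L$ and $\|t\ell(p)/2\pi\|>e^{-L}$. Choose $u,u'\in\mathcal U$ so that $oupu'$ is closed. Then so is $ouppu'$. The two lengths differ by $\ell(p)$, and each path splits into $O(L)$ loops. Thus some loop $p'$ of length at most $2L+C$ has $\|t\ell(p')/2\pi\|\ge e^{-2L}$. As $F(h)=1$,
$$\Re(1-F(h+it))\ge e^{-h\ell(p')}(1-\cos t\ell(p'))\ge e^{-(2h+5)L}.$$
The first assertion follows because $F'$ is bounded. If $F(h+it)=1$ with $t\ne0$, then $F(h+int)=1$ for all integers $n$, contradicting the first assertion. Finally, $|F|<1$ on $\Re z>h$.
\end{proof}

\section{Proof of Theorem \ref{graph}}

For $u\ge0$ let $E_1(u)=e^{-hu}N(u)-C_N$ and $E_3(u)=e^{-hu}N_2(u)-C_N/h^2$, and let both vanish for $u<0$. The Laplace transform of $E_j$ is
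$$G_j(w)=\frac{\eta(h+w)}{(h+w)^j}-\frac{C_Nh^{1-j}}{w},$$
which is holomorphic near every point of $\Re w\ge0$.

\medskip\noindent\emph{The upper bound.}
We follow the proof of the Ikehara--Wiener theorem. Let $K_T(x)=(1-\cos Tx)/(\pi Tx^2)$. Letting $\Re w\downarrow0$ and using monotone convergence,
\begin{equation}\label{fejer}
(E_1*K_T)(u)=\frac1{2\pi}\int_{-T}^T\Big(1-\frac{|t|}T\Big)G_1(it)e^{itu}\,dt.
\end{equation}
Since $N$ is non-decreasing, the case $T=1$ shows that $E_1$ is bounded.

Now take $L=(\log R)/2K$, $T=\T_c(L)$ and $R/2\le u\le2R$. By Proposition \ref{zerofree}, $G_1$ is holomorphic and $O(\sqrt R/(1+|w|))$ on the rectangle $-R^{-1/2}\le\Re w\le0$, $|\Im w|\le T$. On the two halves of the range in \eqref{fejer} the weight is $1\pm iw/T$, where $w=it$. Move each half onto the other three sides of the corresponding half of the rectangle.

The vertical sides contribute $O(\sqrt R\,e^{-\sqrt R/2}\log T)$, which is $O(1/T)$ by \eqref{subexp}. On the top and bottom sides, and on the real axis once its two contributions are combined, the weight is $O(|\Re w|/T)$. These sides therefore contribute $O(1/T)$ as well. Hence $(E_1*K_T)(u)=O(1/T)$.

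Put $\theta=T^{-1/2}$. The kernel has mass $O(\theta)$ outside $[-\theta,\theta]$, and monotonicity of $N$ gives $E_1(v')\ge E_1(v)-C\theta$ for $0\le v\le v'\le v+2\theta$. Taking $u=R\pm\theta$ we obtain $E_1(R)=O(\theta)$, which is (i). The estimate for $N_2$ follows on splitting the integral in
$$E_3(R)=\int_0^Rve^{-hv}E_1(R-v)\,dv+O(Re^{-hR})$$
at $v=R/2$ and using \eqref{subexp}.

\medskip\noindent\emph{The lower bound.}
Take $L=(2/\epsilon)\log R$ and $t=2\pi\T(L)$. Every path with $\ell(p)\le L$ has $e^{-it\ell(p)}=1+O(Le^{-L})$. On $\Re z\ge h-\epsilon$, longer paths contribute $O(e^{-\epsilon L})$ to $F$, $P$ and $Q$. So each of these functions changes by $O(R^{-2})$ under $z\mapsto z+it$.

Fix $0<r\le\epsilon$ such that $h$ is the only zero of $1-F$ in $|z-h|\le r$. By Rouch\'e's theorem and \eqref{renewal}, the function $G_j(it+\zeta)$ has exactly one pole $\zeta_0$ in $|\zeta|\le r$, and is $O(1)$ on $|\zeta|=r$. This pole is simple, it satisfies $\zeta_0=O(R^{-2})$, and its residue has modulus at least $ct^{-j}$. By Fubini's theorem,
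$$\frac1{\sqrt{\pi R}}\int_0^\infty E_j(u)e^{-itu}e^{-(u-2R)^2/R}\,du=\frac1{2\pi i}\int_{\Re\zeta=1/R}G_j(it+\zeta)e^{2R\zeta+R\zeta^2/4}\,d\zeta.$$
The left side has modulus at most $\sup_{[R,3R]}|E_j|+O(e^{-R})$. On the right, replace the part of the line inside $|\zeta|\le r$ by the arc of the circle to its left. On the new contour $G_j=O(R)$ and $\Re(2\zeta+\zeta^2/4)\le-|\zeta|^2/4+O(1/R)$, so the new integral is $O(e^{-cR})$. The residue at $\zeta_0$ contributes at least $ct^{-j}$ in modulus. Now (ii) follows from \eqref{subexp}. \qed

\section{Translation surfaces}

Let $X$ be a translation surface of genus $g\ge2$, with singularities $y\in\Sigma$ of cone angles $2\pi(\nu(y)+1)$, where $\nu(y)\ge1$. Let $\mathcal S$ be the set of oriented saddle connections, with $s$ running from $s^-$ to $s^+$. Put $M_0(s,s')=1$ if $s'$ starts at $s^+$ and makes an angle of at least $\pi$ with $s$ on both sides. We use the following facts.
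\begin{enumerate}
\item[(a)] For large $L$, the number of saddle connections of length at most $L$ lies between $cL^2$ and $CL^2$ \cite{masurlower,masurupper}. This gives (H1).
\item[(b)] Any two saddle connections are the first and last edges of some path (\cite{dankwart}; see \cite[Proposition 6.9]{CP1}).
\item[(c)] If $\alpha$ is the indicator function of $\{s^-=x\}$ and $\beta(s)=\nu(s^+)$, then $V(x,R)=(\nu(x)+1)\pi R^2+2\pi N_2(R)$ \cite[Lemma 6.6]{CP1}.
\end{enumerate}

\begin{lemma}\label{compare}
Hypothesis (H2) holds, and $\T(L)\le2\T_c(2L)$ for large $L$.
\end{lemma}

\begin{proof}
Triangulate $X$ by saddle connections. At each singularity, every arc of directions of length $\pi$ contains an edge of the triangulation. The directions which cannot follow $s$ form an open arc of length $2\pi$ in a circle of length at least $4\pi$. So each $s$ has a successor, and likewise a predecessor, in the triangulation. Applying (b) to pairs of edges of the triangulation gives (H2).

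Let $\Gamma$ be the group generated by the lengths of closed paths. Let $\theta(s)\in\R/\Gamma$ be the length of a path beginning with $o$ and ending with $s$. This is well defined, since one $u\in\mathcal U$ closes up all such paths. If $ss'$ is a path then $\theta(s')=\theta(s)+\ell(s')$.

Two saddle connections arriving at a singularity at an angle less than $\pi$ to each other have a common successor, and hence the same $\theta$. Going around the singularity through edges of the triangulation, we see that $\theta(s)=\vartheta(s^+)$ for a function $\vartheta$ on $\Sigma$. Thus $\ell(s)=\vartheta(s^+)-\vartheta(s^-)$ modulo $\Gamma$. Reversing $s$ and adding gives $2\ell(s)\in\Gamma$.

In particular, the numbers $2\ell(u)$, $u\in\mathcal U$, are integer combinations of the lengths of finitely many fixed closed paths. For any $s$ there is $u\in\mathcal U$ with $su$ closed, and $2\ell(s)=2\ell(su)-2\ell(u)$. So $t=\T_c(2L)$ satisfies $\|2t\ell(s)\|\le Ce^{-2L}\le e^{-L}$ whenever $\ell(s)\le L$.
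\end{proof}

The remaining sections prove the next two propositions.

\begin{prop}\label{Tevery}
For every $X$ there is $c>0$ with $\log\T(L)\ge cL(\log L)^{1/3}$ for all large $L$.
\end{prop}

\begin{prop}\label{Ttypical}
For almost every $X$ there is $c>0$ with $\log\T(L)\ge cL^3$ for all large $L$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{typical} and \ref{every}]
Lemma \ref{compare} and Proposition \ref{Tevery} give $\T_c(L)\to\infty$, and hence (H3). By Theorem \ref{graph}, (c) and \eqref{subexp}, there are $a,b>0$ with
$$a\,\T(b\log R)^{-3}\le\mathcal E(R)\le b\,\T(a\log R)^{-1/2}.$$
The upper bounds now follow from the two propositions. The lower bounds follow from \eqref{dirichlet} and $n(L)\le CL^2$. On a surface tiled by unit squares each $\ell(s)^2$ is a sum of two integer squares, so Landau's theorem \cite{landau} improves this to $n(L)\le CL^2/\sqrt{\log L}$.

For geodesic arcs from $x$ to $y\in\Sigma$, use $N$ in place of $N_2$, with $\beta$ the indicator function of $\{s^+=y\}$.
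\end{proof}

\section{Proof of Proposition \ref{Tevery}}

The surface contains a maximal cylinder \cite{masurcyl}, of circumference $b$ say. Joining a singularity on one boundary to a singularity on the other, we get saddle connections of lengths $f(n)$ for all integers $n>|\zeta|$, where
$$f(z)=bz\sqrt{(1+\zeta/z)(1+\bar\zeta/z)}\qquad(|z|>|\zeta|)$$
and $\zeta\in\mathbb C\setminus\R$ is fixed. Let $t=\T(L)$ and $N=\lfloor c_0L\rfloor$, with $c_0>0$ small. Then there are integers $m_n$ with
$$|tf(n)-m_n|\le e^{-20N}\qquad(N\le n\le3N).$$
Define $A\ge20$ by $te^{20N}=e^{AN}$. We assume that $A\le c_1(\log N)^{1/3}$, with $c_1$ small and $N$ large, and seek a contradiction. The plan is to show that $m_n$ is essentially a rational function of $n$ with few poles near the origin. Such a function stays close to $tf$ all the way to a branch point of $f$, which is impossible.

\begin{lemma}\label{smallpoly}
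Let $|\zeta|+1\le\rho\le Ne^{-60A^2}$ and $k=\lceil6A^2N/\log(N/\rho)\rceil$. There is a non-zero polynomial $Q$ of degree at most $k$ with the following property. For each integer $0\le i\le\rho-|\zeta|-1$ there is a polynomial $P_i$ of degree at most $k+1$ with
$$Q(n)m_{n+i}=P_i(n)\qquad(N\le n\le2N).$$
\end{lemma}

\begin{proof}
Note that $k\le N/10+1$. Consider $Q=\sum_{j\le k}a_j\binom zj$ with integers $|a_j|\le e^N$. On $|z|\le2N$ we have $|\binom zj|\le2^{3N}$, so $|Q|\le e^{4N}$. Thus $Q=\sum q_j(z/2N)^j$ with real coefficients $|q_j|\le e^{4N}$.

Put $J=\lceil2AN/\log(N/\rho)\rceil$. The possible vectors $(q_j)_{j<J}$ lie in at most $e^{2ANJ}\le e^{Nk}$ boxes of side $\frac14e^{-AN}$. There are more than $e^{Nk}$ polynomials with all $0\le a_j\le e^N$. The difference of two in the same box is a non-zero integer-valued $Q$ with
$$|Q(z)|\le\tfrac12e^{-AN}+2e^{4N-2AN}\le e^{-AN}\qquad(|z|\le\rho).$$

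On $|z|>\rho$, the function $tQ(z)f(z+i)$ is a polynomial of degree at most $k+1$ plus a Cauchy integral over $|z|=\rho$. For $|z|\ge N$ this integral is $O(Ne^{-20N})$. So for $N\le n\le2N$ the integer $Q(n)m_{n+i}$ is within $2e^{-16N}$ of the value of that polynomial. The differences of order $k+2$ of this sequence are integers of modulus less than $1$, and so they vanish.
\end{proof}

Apply the lemma first with $\rho=|\zeta|+1$. This gives $Q^*(n)m_n=P^*(n)$, with $\deg Q^*\le D$, $\deg P^*\le D+1$ and $D\asymp A^2N/\log N$. Write $P^*/Q^*=p/q$ in lowest terms, with $q$ monic.

Apply it again with $\rho=N/S$, where $S=e^{60A^2}$, and let $r=\lfloor\rho/2\rfloor$. For $0\le i\le r$ the identity
$$P_i(z)Q^*(z+i)=Q(z)P^*(z+i)$$
holds at the integers in $[N,2N-r]$, and hence everywhere. So $q(z+i)$ divides $Q(z)$ for each such $i$. It follows that
\begin{equation}\label{strip}
q\text{ has at most }k/(r+1)\le S\text{ zeros in any strip }u\le\Re z<u+1,
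\end{equation}
counted with multiplicity.

Let $y_j$ be the zeros of $q$, and put $M=\prod_j(2N+|y_j|)$. The function $\Phi=p^2-t^2f^2q^2$ is a polynomial of degree at most $2D+2$. At each integer $n\in[N,2N]$ with $Q^*(n)\ne0$ we have $|\Phi(n)|\le CNt^2e^{-AN}M^2$. There are at least $N/2$ such integers, so we can select $2D+3$ of them at mutual distances at least $cN/D$. Lagrange interpolation then gives
\begin{equation}\label{Phi}
|\Phi(z)|\le C^DNt^2e^{-AN}M^2\qquad(|z|\le2N).
\end{equation}

Order the zeros so that $r_j=|y_j+\zeta|$ is non-decreasing. By \eqref{strip} we have $1+r_j\ge j/2S$. Let $\varrho_0=|\Im\zeta|$. The mean of $\log|\varrho-r_j|$ over $\varrho\in[\varrho_0/2,\varrho_0]$ is at least $\log(c(1+r_j))$. So for some such $\varrho$, on the circle $|z+\zeta|=\varrho$,
$$\frac{|q(z)|}M\ge\prod_j\frac{c(1+r_j)}{3N+r_j}\ge\prod_{j=1}^D\frac{cj}{SN}\ge\Big(\frac{cD}{SN}\Big)^D.$$
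Together with \eqref{Phi}, this shows that on the circle
$$\Big|\Big(\frac p{tq}\Big)^2-f^2\Big|\le\exp\Big(-AN+\frac{CA^2N(A^2+\log\log N)}{\log N}\Big)\le e^{-N},$$
provided $c_1$ is small enough. The quadratic polynomial $f^2$ has modulus at least $c$ on the circle, and has exactly one zero inside it. Hence $(p/tq)^2$ winds exactly once around $0$ along the circle. This is impossible for the square of a continuous function. \qed

\section{Integer points near a curve}

The result of this section does not involve surfaces. All its constants are absolute; in particular they do not depend on the dimension $n$. We write $D(a,\rho)$ for a closed disc in $\mathbb C$. Dyadic intervals are half-open.

Let $\lambda$ be large, let $1\le k,N\le e^\lambda$ be integers, and let $\delta>0$ and $\Lambda_0\ge1$. Let $P:\mathbb C\to\mathbb C^n$ be a polynomial map of degree at most $k$ with real coefficients. Let $B\subset[0,1)$ be a union of dyadic intervals of length $2^{-N}$. Suppose that for each $\tau\in B$ there are $v_\tau\in\Z^n$ and $a_\tau\in[1,2]$ with
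$$|a_\tau P(\tau)-v_\tau|\le\delta.$$
For a subspace $W\subset\R^n$ define
$$u(z)=u_W(z)=\log^+\big(\dist(P(z),W\otimes\mathbb C)/\delta\big).$$
This function is continuous and subharmonic, and it does not increase when $W$ is enlarged. If $v_\tau\in W$ then $u(\tau)=0$.

\begin{definition}
A \emph{move} at a point $\tau\in B$ with $u_W(\tau)>0$ replaces $W$ by $W+\R v_\tau$. It is \emph{free} if $u_W(\tau)\le\Lambda_0$. Otherwise it has \emph{cost} $u_W(\tau)$.
\end{definition}

A move raises the dimension, so every sequence of moves is finite. At a move we have $\dist(v_\tau,W)\le3\delta e^{u_W(\tau)}$. Independent integer vectors span a parallelepiped of volume at least $1$. So if moves lead from $\R v$, where $v\in\Z^n\setminus\{0\}$, to $W$, then
\begin{equation}\label{gram}
0\le\log|v|+(\dim W-1)(\log3\delta+\Lambda_0)+(\text{total cost}).
\end{equation}
This remains true if the moves come from several curves with the same $\delta$ and $\Lambda_0$.

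\begin{prop}\label{curve}
There is $B^*\subset B$, depending only on $B$, $N$ and $\lambda$, with $|B\setminus B^*|\le e^{-\lambda}$ and the following property. If $u_W$ vanishes at some point of $B^*$, then moves of total cost at most $C\lambda^7k^2/\Lambda_0$ lead from $W$ to a subspace for which $u\le C\lambda k$ on $D(0,2)$.
\end{prop}

We need three classical estimates.

\begin{lemma}\label{potential}
Let $a\in\R$. In (a) and (b), suppose that $u=0$ on a set $E\subset[a-x,a+x]$ with $|E|\ge\theta x>0$.
\begin{enumerate}
\item[(a)] If $\rho\ge x$ then $u\le k\log(4e\rho/\theta x)$ on $D(a,\rho)$.
\item[(b)] If $\rho\ge2x$ and $u\le\Lambda$ on $D(a,\rho)$, then $u\le\Lambda\log(4e/\theta)/\log(\rho/x)$ on $D(a,x)$.
\item[(c)] Let $0<r_1<r_2$, and let $S$ be the set of $r\in[r_1,r_2]$ such that $u$ has a zero on $|z-a|=r$. Then
$$\max_{D(a,r_1)}u\le2\exp\Big(-\frac12\int_S\frac{dr}r\Big)\max_{D(a,r_2)}u.$$
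\end{enumerate}
\end{lemma}

\begin{proof}
The function $U(z)=|E|^{-1}\int_E\log(2e|z-y|/|E|)\,dy$ is non-negative, and harmonic off $\bar E$. The maximum principle gives $u\le kU$ on $\mathbb C$, and hence (a). In (b) we have $U\ge\log(\rho/x)$ on $|z-a|=\rho$, so $u\le\Lambda U/\log(\rho/x)$ inside. Part (c) is Beurling's estimate \cite[p.~95]{beurling}; see \cite[Lemma 2.1]{RS}.
\end{proof}

We first prune $B$. Put $p=e^{-3\lambda}$. As long as some dyadic interval $I\subset[0,1)$ has $0<|B\cap I|<p|I|$, remove $B\cap I$. Each interval is used at most once, so we lose measure at most $(N+1)p\le\frac12e^{-\lambda}$. From now on $B$ denotes the pruned set, so that
\begin{equation}\label{dense}
|B\cap I|\ge p|I|\quad\text{for every dyadic }I\subset[0,1)\text{ meeting }B.
\end{equation}
We call an interval $J$ \emph{cleared} if $u=0$ on $B\cap J$. Further moves preserve this property.

\begin{lemma}\label{crude}
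Let $J$ be an interval with centre $a$ and length $\rho\le1$. If $u\le\Lambda\le e^{2\lambda}$ on $D(a,2\rho)$, then $J$ can be cleared at cost at most $C\lambda^2\Lambda^2/\Lambda_0$.
\end{lemma}

\begin{proof}
If $\Lambda\le\Lambda_0$ then free moves suffice, so assume $\Lambda>\Lambda_0$. Let $H=C_1\lambda\Lambda/\Lambda_0$ with $C_1$ large, and let $\rho'$ be a power of $2$ with $H\le\log(\rho/\rho')\le H+1$. A \emph{cell} is a dyadic interval of length $\rho'$ meeting $B\cap J$. Cells lie in $[a-\rho,a+\rho]$.

\emph{Step 1: if $u(b)=0$ at a point $b\in B$ of a cell, then free moves clear the cell.} Make free moves until none is available. Then $u$ takes no value in $(0,\Lambda_0]$ on $B$. Suppose that $u=\Lambda_0$ at a real point at distance $x\le\rho'$ from $b$, with $x$ minimal. Then $u=0$ on $B\cap[b-x,b+x]$, which has measure at least $px/2$ by \eqref{dense}. Lemma \ref{potential}(b) on $D(b,\rho)$ gives $\Lambda_0\le C\lambda\Lambda/H$, which is false for large $C_1$. So $u<\Lambda_0$ on the cell, and the cell is cleared.

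\emph{Step 2: among any $i\ge2$ cells there is a cell $A$, and a point $b\in B\cap A$, such that $u(b)\le C\Lambda H/i$ once the other $i-1$ cells are cleared.} Let $E$ be the closure of the part of $B$ in these cells; it is a finite union of intervals. Let $G$ be the Green function of $D(a,2\rho)$, and let $\mu$ be the equilibrium measure of $E$, so that $G\mu\le1$ with equality on $E$. Evaluating at $a$ gives $\mu(E)\le1/\log2$. So some cell has $\mu(A)\le C/i$.

Once the other cells are cleared, the maximum principle gives $u\le\Lambda(1-G(\mu|_{E\setminus A}))$. On $B\cap A$ the right side equals $\Lambda G(\mu|_A)$. Since $G(z,y)\le\log(4\rho/|z-y|)$, the mean of $G(\mu|_A)$ over $B\cap A$ is at most $\mu(A)\log(8e\rho/p\rho')\le CH/i$. This gives $b$.

Starting with all the cells, use Step 2 to remove them one at a time. Then treat them in the reverse order: move at the chosen point $b$ if $u(b)>0$, and apply Step 1. The $i$th cell costs at most $C\Lambda H/i$, and costs nothing once this bound is at most $\Lambda_0$. The total cost is at most $C\Lambda H\log(C\Lambda H)\le C\lambda^2\Lambda^2/\Lambda_0$.
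\end{proof}

Put $m=\lceil6\lambda\rceil$ and $M=2^m\ge e^{4\lambda}$. Divide a dyadic interval $I$ into $M$ equal \emph{pieces}, and let $\phi(I)$ be the proportion of pieces which miss $B$. The next lemma shows that we pay only for these gaps.

\begin{lemma}\label{double}
Suppose that one half of a dyadic interval $I\subset[0,1)$ meets $B$ and is cleared. Then $I$ can be cleared at cost at most $C\lambda^5k^2\phi(I)/\Lambda_0$.
\end{lemma}

\begin{proof}
Use an affine coordinate in which $I$ has endpoints $0$ and $1$ and the left half is cleared. Write $\phi=\phi(I)$. By \eqref{dense} and Lemma \ref{potential}(a) we have $u\le C\lambda k$ on $D(\frac12,2)$. If $\phi\ge1/8\lambda$ then Lemma \ref{crude} gives the result. So assume $\phi<1/8\lambda$.

Let $Z$ be the union of the pieces missing $B$, and let
$$O=\{a\in\R:\ |Z\cap[a-x,a]|>x/\lambda\text{ for some }x>0\}.$$
This set is open, and $|O|\le\lambda\phi<1/8$ by the one-sided maximal inequality. We claim that if $a\in[\frac14,1]\setminus O$ and $[0,a)$ is cleared, then
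\begin{equation}\label{tip}
u\le Ck\sqrt\rho\quad\text{on }D(a,\rho),\qquad k/M\le\rho\le1.
\end{equation}
The real zero set of $u$ is a sublevel set of a polynomial of degree at most $2k$, so it has at most $2k$ boundary points. A piece inside $[0,a)$ which meets $B$ contains a zero of $u$. So $Y=\{\tau\in[0,a):u(\tau)>0\}$ is covered by $Z$ and $2k+1$ further pieces, and
$$|Y\cap[a-x,a]|\le x/\lambda+3k/M\qquad(0<x\le\tfrac14).$$
Lemma \ref{potential}(a) with $x=\frac14$ now gives $u\le Ck$ on $D(a,1)$. For $k/M\le\rho<\frac14$, integration by parts gives
$$\int_\rho^{1/4}1_Y(a-x)\frac{dx}x\le1+\frac{\log M}\lambda+\frac{3k}{M\rho}\le C.$$
So \eqref{tip} follows from Lemma \ref{potential}(c). In particular $u\le1\le\Lambda_0$ on $D(a,k/M)$.

We now repeat the following step. Let $a\le1$ be maximal with $[0,a)$ cleared, and stop if $a=1$. If $a\notin O$, a free move is available near $a$, and we make it. Otherwise $a$ lies in a component $(a_0,a_0+\rho)$ of $O$, and \eqref{tip} applies at $a_0$. If $\rho\le k/M$ we clear this component by free moves. If not, then $u\le Ck\sqrt\rho$ on $D(a_0,3\rho)$, and Lemma \ref{crude} clears it at cost at most $C\lambda^2k^2\rho/\Lambda_0$.

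Each step makes a move, so the process stops. Each component is used at most once, so the total cost is at most $C\lambda^2k^2|O|/\Lambda_0\le C\lambda^3k^2\phi/\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
For $\tau\in B$ let $I_l(\tau)$ be the dyadic interval of length $2^{-l}$ containing $\tau$. Note that $\phi(I_l(\tau))=0$ for $l\ge N$. Fix $0\le l_0<m$. Start with Lebesgue measure on the dyadic intervals of length $2^{-l_0}$ meeting $B$, and repeatedly share the mass of each interval equally among those of its pieces which meet $B$. The total mass is unchanged, so
$$\int_B\ \prod_{l\equiv l_0\ (\mathrm{mod}\ m)}\big(1-\phi(I_l(\tau))\big)^{-1}\,d\tau\le1.$$
Let $B^*$ be the set of $\tau\in B$ with $\sum_{l\ge0}\phi(I_l(\tau))\le2\lambda m$. Markov's inequality, applied for each $l_0$, shows that this discards measure at most $me^{-2\lambda}\le\frac12e^{-\lambda}$.

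Suppose that $u(\tau)=0$ with $\tau\in B^*$. By continuity, free moves clear $I_l(\tau)$ for some large $l$. Lemma \ref{double} then clears $I_{l-1}(\tau),\dots,I_0(\tau)=[0,1)$ in turn, at total cost at most $C\lambda^7k^2/\Lambda_0$. Since $|B|\ge p$, Lemma \ref{potential}(a) completes the proof.
\end{proof}

\section{Proof of Proposition \ref{Ttypical}}

Identify $H_1(X,\Sigma;\Z)$ with $\Z^d$ so that $H_1(X;\Z)$ is spanned by the first $2g$ basis vectors. In period coordinates $\omega=(x,y)\in\R^d\times\R^d$, a saddle connection of class $m$ has length
$$|m|_\omega=\sqrt{(x\cdot m)^2+(y\cdot m)^2}.$$
Since $\T(L)\to\infty$ for every surface, the conclusion of the proposition is unaffected by rescaling $X$. So it suffices to prove it for Lebesgue almost every $\omega$ in a small closed cube $\Omega$ over which some triangulation persists. There is $C_0$ such that on $\Omega$ every saddle connection $s$, of class $m$, has $\ell(s)\ge1/C_0$ and $|m|\le C_0\ell(s)$. Constants may now depend on $\Omega$.

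We will use about $L^2$ lengths at once. Along a single curve in $\Omega$, the cost in Proposition \ref{curve} would be too large by a power of $\log L$. We therefore use many very short segments through one point, each needing a smaller degree. For this the homology classes have to be in fairly general position.

\subsection*{Choosing the saddle connections}

Let $L$ be a large integer, let $k=\lfloor2L^2/(\log L)^8\rfloor$, and let $0<\kappa\le\frac12$.

\begin{definition}
A \emph{frame} on $X$ is a set $\mathcal P$ of $n$ classes of saddle connections of length at most $L/2$, with $\kappa L^2\le n\le L^2$, such that every real function on $\mathcal P$ is the restriction of a homogeneous polynomial of degree $k$.
\end{definition}

\begin{lemma}\label{frames}
For almost every $X$ there is a rational $\kappa>0$ such that $X$ has a frame for all large $L$.
\end{lemma}

\begin{proof}
Magee and R\"uhr \cite[Theorem 1.4 and Remark 1.5]{MR} give the following bound. For almost every $X$ there are $C,\sigma,\sigma'>0$ such that, for all large primes $q$, each class in $H_1(X,\Sigma;\Z/q)$ contains at most
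$$C(q^{-2g}L^2+q^{\sigma}L^{2-\sigma'})$$
saddle connections of length at most $L$.

Only boundedly many saddle connections are parallel to a given line. So by Masur's lower bound there are at least $cL^2$ saddle connections of length at most $L/2$ with the same ordered pair of endpoints and with pairwise non-proportional classes. These classes lie in one coset of $H_1(X;\Z)$.

Put $D=\lceil(\log L)^8\rceil$. A form $G(m_1,m_2,m_3)$ of degree $D$ with coprime integer coefficients has at most $Dq^{2g-1}$ zeros in $(\Z/q)^{2g}$. Taking $q$ comparable to a small power of $L$, we see that $G$ vanishes on only $o(L^2)$ of our classes, uniformly in $G$. The same holds for non-zero real forms, because the classes are integer points.

We can therefore select, one after another, disjoint groups of $\binom{D+2}2$ classes, each of which is a set of unique interpolation for these forms. For small $\kappa$ we can continue until their union $\mathcal P$ has size $n\in[\kappa L^2,2\kappa L^2]$.

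Fix $m\in\mathcal P$, and note that $(m_1,m_2,m_3)\ne0$. The Lagrange forms of any group are a basis, so one of them is non-zero at $m$. It vanishes on that group except at one point $m'$. Multiply it by a linear form on $\R^d$ which is non-zero at $m$ and, if $m'\ne m$, zero at $m'$. The product over all groups vanishes on $\mathcal P\setminus\{m\}$ but not at $m$, and has degree $2n/(D+2)\le k$. A power of a linear form raises the degree to $k$.
\end{proof}

From now on $\kappa$ is fixed. We use the Brudnyi--Ganzburg inequality \cite{BG}: for a polynomial $\Delta$ of degree at most $D$ and a subset $E$ of positive measure in a convex body $K\subset\R^{2d}$,
$$\sup_K|\Delta|\le(8d\vol K/\vol E)^D\sup_E|\Delta|.$$
Take for $K$ a cube containing $\Omega$ and $[-1,1]^{2d}$. If $\Delta\ne0$ has integer coefficients then $\sup_K|\Delta|\ge c^D$, and so
\begin{equation}\label{remez}
\vol\{\omega\in\Omega:|\Delta(\omega)|\le\varepsilon^D\}\le C\varepsilon.
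\end{equation}

Divide $\Omega$ into cubes by cutting each side into $L^{4d+6}$ equal parts. Call such a cube \emph{regular} if none of the quadratics
$$(x\cdot m)(y\cdot m')-(x\cdot m')(y\cdot m)$$
has a zero on it, where $m,m'\in\Z^d$ are non-proportional and of norm at most $C_0L$. There are $O(L^{2d})$ such quadratics, and each is $O(L^{-4d-4})$ on a cube where it has a zero. By \eqref{remez}, the irregular cubes have total volume $O(L^{-2})$.

\begin{lemma}\label{persist}
If $m$ is the class of a saddle connection of length at most $L/2$ at one point of a regular cube, then it is the class of a saddle connection of length at most $L$ at every point of that cube.
\end{lemma}

\begin{proof}
We have $|m|_\omega\le L$ throughout the cube. The class $m$ is primitive, because a saddle connection either has distinct endpoints or is a non-separating simple closed curve. The set where $m$ is represented by a saddle connection is open. At a limit point of this set, $m$ is represented by a chain of saddle connections in one direction. By regularity their classes are positive multiples of $m$. Since they sum to the primitive class $m$, the chain has one member. So the set is also closed.
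\end{proof}

In each regular cube $\Omega'$ containing a surface with a frame, fix one such frame $\mathcal P$, and put
$$\gamma(\omega)=(|m|_\omega)_{m\in\mathcal P}\in\R^n\qquad(\omega\in\Omega').$$
For a unit vector $w\in\R^d$, the map $\tau\mapsto\gamma(x+\tau w,y)$ extends holomorphically to $|\tau|\le L^{-2}$, with norm at most $2L^2$. Its $j$th Taylor coefficient $\gamma_j(\omega;w)$ therefore satisfies
\begin{equation}\label{cauchy}
|\gamma_j(\omega;w)|\le2L^{2j+2}.
\end{equation}

\subsection*{Choosing the directions}

For $1\le i\le n$ put $k_i=\lceil\min(k,d^2n/i)\rceil$, so that
\begin{equation}\label{sumk}
\sum_ik_i^2\le Cnk.
\end{equation}

\begin{lemma}\label{jets}
There are unit vectors $w_1,\dots,w_n$ and a set $\mathcal I$ of $n$ pairs $(i,j)$, with $0\le j\le k_i$, such that
\begin{equation}\label{detlower}
\big|\det\big(\gamma_j(\omega;w_i)\big)_{(i,j)\in\mathcal I}\big|\ge L^{-Ckn}
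\end{equation}
for all $\omega\in\Omega'$ outside a set of volume at most $L^{-7}\vol\Omega'$.
\end{lemma}

\begin{proof}
Choose $y_0$ with $y_0\cdot m\ne0$ for all $m\in\mathcal P$. Let $\mathcal A_j$ be the space of functions $G(m)/(y_0\cdot m)^j$ on $\mathcal P$, where $G$ is a form of degree $j$, and let $\mathcal A_{-1}=0$. These are the polynomial functions of degree at most $j$ in $d-1$ affine coordinates, and $\mathcal A_k=\R^{\mathcal P}$. Put $h_j=\dim(\mathcal A_j/\mathcal A_{j-1})$.

We claim that $jh_j\le d^2n$. Order the monomials by degree and then lexicographically. Call one \emph{standard} if, as a function on $\mathcal P$, it is not a linear combination of earlier ones. There are $n$ standard monomials, of which $h_j$ have degree $j$, and divisors of standard monomials are standard. In at least $h_j/d$ of those of degree $j$, one fixed variable has exponent at least $j/d$. Dividing them by powers of this variable gives at least $jh_j/d^2$ distinct standard monomials, which proves the claim. So $\mathcal I=\{(i,j):0\le j\le k,\ 1\le i\le h_j\}$ has $n$ elements, all with $j\le k_i$.

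The $j$th powers of linear forms span the forms of degree $j$. So for generic $w_1,\dots,w_n\in\R^d$ and each $j\le k$, the functions $(w_i\cdot m/y_0\cdot m)^j$ with $i\le h_j$ give a basis of $\mathcal A_j/\mathcal A_{j-1}$. Together they form a basis of $\R^{\mathcal P}$.

For an arbitrary vector $w$, the $m$th entry of $\gamma_j(\omega;w)$ is
$$\frac{(w\cdot m)^j\,\Pi_j(x\cdot m,y\cdot m)}{j!\,|m|_\omega^{2j-1}},$$
where $\Pi_j$ is a non-zero binary form of degree $j$ with integer coefficients. Multiply the determinant by $\prod_{(i,j)\in\mathcal I}j!\,\prod_m|m|_\omega^{2k-1}$. The result is an integer polynomial $\Delta(\omega,w_1,\dots,w_n)$ of degree at most $2kn$.

At $\omega=(\xi y_0,y_0)$, with $\xi\in\R$ generic, the displayed expression equals $c_j|m|_\omega(w\cdot m/y_0\cdot m)^j$ with $c_j\ne0$. Hence $\Delta\ne0$. So we can choose the $w_i$ with integer entries in $[1,2kn+1]$ such that $\Delta$ remains a non-zero polynomial in $\omega$. Now apply \eqref{remez} with $\varepsilon=L^{-C}$. Removing the multipliers and normalising the $w_i$ loses a further factor of at most $L^{Ckn}$.
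\end{proof}

\subsection*{The measure estimate}

\begin{lemma}\label{measure}
Let $L^{5/2}\le\log T\le\kappa L^3/20$. Let $\mathcal B$ be the set of $\omega\in\Omega'$ for which some $t\in[T,2T]$ satisfies $\|t|m|_\omega\|\le e^{-L}$ for all $m\in\mathcal P$. Then $\vol\mathcal B\le L^{-6}\vol\Omega'$ for large $L$.
\end{lemma}

\begin{proof}
Put $\lambda=10\log L$, $\delta=e^{-L/2}$, $\Lambda_0=L/4$ and $N=\lceil\log_2(Te^L)\rceil$. Let $r_i=T^{-1/(2k_i)}$, so that $r_i\le e^{-\sqrt L}$. For each $i$, use parallel hyperplanes to cut the lines in direction $(w_i,0)$ into segments of length $r_i$, and keep the segments contained in $\Omega'$.

Parametrise such a segment by $z\in[0,1)$. Let $P$ be the Taylor polynomial of degree $4k_i$ of $T\gamma$, as a function of $z$. By \eqref{cauchy},
\begin{equation}\label{taylor}
|P-T\gamma|\le T^{-1}L^{Ck}\le e^{-L}\qquad(|z|\le2),
\end{equation}
and $T\gamma$ has derivative of norm at most $T$ on $[0,1)$. Let $B$ be the union of the dyadic intervals of length $2^{-N}$ which meet $\mathcal B$. Then the hypotheses of Section 8 hold, with $4k_i$ as the degree.

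Suppose that $\vol\mathcal B>L^{-6}\vol\Omega'$. The set $\mathcal B$ is closed and $B^*$ is determined by $B$, so we may apply Fubini's theorem. The sets $B\setminus B^*$, over all segments and all $i$, occupy a proportion at most $ne^{-\lambda}\le L^{-8}$ of $\Omega'$. The points of $\Omega'$ on discarded segments are within $e^{-\sqrt L}$ of its boundary. Hence there is $\omega\in\mathcal B$ which satisfies \eqref{detlower} and lies in $B^*$ for each of the $n$ segments through it.

Let $v$ be the integer vector nearest to $t\gamma(\omega)$, with $t$ as in the definition of $\mathcal B$. Then $0<|v|\le TL^3$. For any subspace containing $v$, the function $u$ of each of the $n$ segments vanishes at $\omega$. So we can start from $\R v$ and apply Proposition \ref{curve} to these segments in turn. Let $W$ be the final subspace. By \eqref{sumk} the total cost is at most
$$C\lambda^7nk/\Lambda_0\le CnL/\log L.$$

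By Proposition \ref{curve} and \eqref{taylor}, for each segment we have $\dist(T\gamma,W\otimes\mathbb C)\le L^{Ck}$ on $|z|\le2$. Cauchy's estimate at the parameter of $\omega$ gives
$$\dist(\gamma_j(\omega;w_i),W)\le T^{-1}r_i^{-j}L^{Ck}\le T^{-1/2}L^{Ck}\qquad(j\le k_i).$$
Suppose that $\dim W\le n/2$, and compute the determinant in \eqref{detlower} in an orthonormal basis adapted to $W$. By \eqref{cauchy} and Hadamard's inequality its modulus is at most $L^{Ckn}T^{-n/4}$. This contradicts \eqref{detlower}, since $k\log L=o(\log T)$.

Thus $\dim W>n/2$, and \eqref{gram} gives
$$\log T+3\log L\ge\Big(\frac n2-1\Big)\Big(\frac L4-\log3\Big)-\frac{CnL}{\log L}.$$
So $\log T\ge nL/10\ge\kappa L^3/10$, contrary to assumption.
\end{proof}

To finish, sum Lemma \ref{measure} over the cubes $\Omega'$ and over the $O(L^3)$ powers of two $T$ in its range. Adding the irregular cubes, we get an exceptional set of volume $O(L^{-2})$ for each integer $L$. Apply the Borel--Cantelli lemma for each rational $\kappa$, together with Lemmas \ref{frames} and \ref{persist}. For almost every $\omega$ we obtain $\kappa>0$ such that, for all large integers $L$, no $L$-resonant $t$ satisfies
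\begin{equation}\label{forbidden}
2L^{5/2}\le\log t\le\kappa L^3/20.
\end{equation}
Let $t=\T(L)$, which tends to infinity with $L$. If $\log t<2L^{5/2}$, then $t$ is also $L'$-resonant for $L'=\lfloor(\frac12\log t)^{2/5}\rfloor\le L$, and it satisfies \eqref{forbidden} with $L'$ in place of $L$. This is impossible for large $L$. Hence $\log\T(L)>\kappa L^3/20$ for all large integers $L$, and the proposition follows by monotonicity. \qed

\begin{rem}
We have not determined the order of the error for every individual surface. It is natural to ask whether $\mathcal E(R)=\exp(-(\log R)^{3+o(1)})$ always holds. By Section 6 this is equivalent to $\log\T(L)=L^{3+o(1)}$. We do not know this even for square-tiled surfaces, where it is a question about simultaneous approximation to the square roots of many integers.
\end{rem}

\begin{thebibliography}{99}

\bibitem{beurling} A. Beurling, {\it \'Etudes sur un probl\`eme de majoration}, Thesis, Uppsala, 1933.

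\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, Duke Math. J., 59 (1989) 337--357.

\bibitem{BPP} A. Broise-Alamichel, J. Parkkonen and F. Paulin, {\it Equidistribution and counting under equilibrium states in negative curvature and trees}, Birkh\"auser, 2019.

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, On an extremal problem for polynomials in $n$ variables, Izv. Akad. Nauk SSSR Ser. Mat., 37 (1973) 344--355.

\bibitem{cantrell} S. Cantrell, A local limit theorem for singularity visits on translation surfaces, arXiv:2611.01060.

\bibitem{CaP} S. Cantrell and M. Pollicott, Counting statistics for geodesics on flat surfaces, arXiv:2503.13091.

\bibitem{CP1} P. Colognese and M. Pollicott, Volume growth for infinite graphs and translation surfaces, arXiv:2107.14078.

\bibitem{CP2} P. Colognese and M. Pollicott, The growth and distribution of large circles on translation surfaces, arXiv:2107.14058.

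\bibitem{dankwart} K. Dankwart, {\it On the large scale geometry of flat surfaces}, Dissertation, Bonn, 2010.

\bibitem{dolgopyat} D. Dolgopyat, Prevalence of rapid mixing in hyperbolic flows, Ergodic Theory Dynam. Systems, 18 (1998) 1097--1114.

\bibitem{KM} D. Kleinbock and G. Margulis, Flows on homogeneous spaces and Diophantine approximation on manifolds, Ann. of Math., 148 (1998) 339--360.

\bibitem{landau} E. Landau, \"Uber die Einteilung der positiven ganzen Zahlen in vier Klassen nach der Mindestzahl der zu ihrer additiven Zusammensetzung erforderlichen Quadrate, Arch. Math. Phys., 13 (1908) 305--312.

\bibitem{MR} M. Magee and R. R\"uhr, Counting saddle connections in a homology class modulo $q$ (with an appendix by R. Guti\'errez-Romo), J. Mod. Dyn., 15 (2019) 237--262; arXiv:1809.00579.

\bibitem{manning} A. Manning, Topological entropy for geodesic flows, Ann. of Math., 110 (1979) 567--573.

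\bibitem{margulis} G. Margulis, {\it On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem{masurcyl} H. Masur, Closed trajectories for quadratic differentials with an application to billiards, Duke Math. J., 53 (1986) 307--314.

\bibitem{masurlower} H. Masur, Lower bounds for the number of saddle connections and closed trajectories of a quadratic differential, in {\it Holomorphic functions and moduli I}, Springer, 1988, 215--228.

\bibitem{masurupper} H. Masur, The growth rate of trajectories of a quadratic differential, Ergodic Theory Dynam. Systems, 10 (1990) 151--176.

\bibitem{pisot} C. Pisot, La r\'epartition modulo 1 et les nombres alg\'ebriques, Ann. Scuola Norm. Sup. Pisa, 7 (1938) 205--248.

\bibitem{PS} M. Pollicott and R. Sharp, Error terms for closed orbits of hyperbolic flows, Ergodic Theory Dynam. Systems, 21 (2001) 545--562.

\bibitem{RS} P. Rippon and G. Stallard, On subharmonic and entire functions of small order: after Kjellberg, arXiv:2011.09532.

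\bibitem{ruelle} D. Ruelle, Flots qui ne m\'elangent pas exponentiellement, C. R. Acad. Sci. Paris S\'er. I, 296 (1983) 191--193.

\end{thebibliography}
\end{document}
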